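\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Subvarieties of log canonical pairs]
{A Brian\c{c}on--Skoda theorem for subvarieties of log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}

\numberwithin{equation}{section}

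\begin{document}

\begin{abstract}
We study the singularities of arbitrary subvarieties of log canonical
pairs. We prove a containment of Brian\c{c}on--Skoda type in their local
rings, with constants that depend only on the dimension and the minimal
log discrepancy of the subvariety. The exponent is optimal for log centers.
As an application, we answer a question of Koll\'ar: there are reduced
schemes $Z$ of every positive dimension which admit no morphism
$g\colon D\to Z$ from a reduced divisor on a kawamata log terminal pair
with $Rg_*\mathcal O_D\simeq \mathcal O_Z$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

In \cite{kawamata}, Yujiro Kawamata showed that a minimal log canonical
center on a variety of kawamata log terminal type has only rational
singularities. Later, it was proved that every union of log canonical
centers of a log canonical pair is seminormal (see \cite{ambro}) and even
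Du Bois (see \cite{kollar-kovacs}). These properties have strong
numerical consequences. The theorem of Brian\c{c}on and Skoda
\cite{briancon-skoda} extends to rational singularities by
\cite{lipman-teissier} and, with the exponent raised by one, to Du Bois
singularities by \cite{mmrs}. The multiplicity is bounded by a binomial
coefficient in the dimension and the embedding dimension (see
\cite{helmke}, \cite{huneke-watanabe}, \cite{shibata}, and \cite{park}).

In \cite{kollar-centers}, J\'anos Koll\'ar began to extend this theory to
\emph{log centers}, that is, to subvarieties whose minimal log discrepancy
is less than one. He proved that a union of log centers is seminormal if
their minimal log discrepancies are less than $1/6$. He also observed that
log centers need not be Du Bois (see \cite[Theorem 2 and Example
5]{kollar-centers}), so the results quoted above do not apply to them.
For an arbitrary union $Z$ of log centers of a kawamata log terminal pair,
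he constructed a projective morphism $g\colon D\to Z$ from a reduced
Cohen--Macaulay divisor $D$ on a $\mathbb Q$-factorial kawamata log
terminal pair such that
\begin{equation}\label{eq-kollar}
g_*\mathcal O_D=\mathcal O_Z \quad\text{and}\quad
R^ig_*\mathcal O_D=0 \quad \text{for } i>0.
\end{equation}
He remarked that he had found no useful consequence of this property, and
he left the following question open.

\begin{ques}[{\cite[Paragraph 12]{kollar-centers}}]\label{ques}
Does every reduced scheme $Z$ admit such a morphism $g\colon D\to Z$?
\end{ques}

The difficulty is that nothing is assumed about the dimension or the index
of the ambient pair. In this paper, we show that the answer to Question
\ref{ques} is negative. More generally, we show that any upper bound for
the minimal log discrepancy of a subvariety restricts its singularities,
whatever the ambient pair is.

\begin{say}[Setting]\label{say-setting}
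Let $(X,\Delta)$ be a log canonical pair and let $Z\subsetneq X$ be a
closed subvariety with ideal sheaf $\mathcal I_Z$. We write $A(E)$ for the
log discrepancy of a prime divisor $E$ over $X$, and put
\begin{equation*}
\mld (Z):=\inf_E A(E), \qquad
\lct(Z):=\inf_E \frac{A(E)}{\ord_E\mathcal I_Z},
\end{equation*}
where $E$ runs over the prime divisors over $X$ whose center is $Z$. The
second number is the log canonical threshold of $\mathcal I_Z$ at the
generic point of $Z$. We always have $0\leq \lct(Z)\leq \mld(Z)$.

Let $\mathfrak a$ be an ideal in a local ring of a scheme. We say that a
statement holds for \emph{general} $h_1,\ldots,h_p\in\mathfrak a$ if, for
every finite-dimensional $\mathbb C$-vector space $V\subset\mathfrak a$
generating $\mathfrak a$, it holds for all $(h_1,\ldots,h_p)$ in a
non-empty Zariski open subset of $V^p$.

Let $x$ be a point of a scheme $Z$, of embedding dimension $e$. We write
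$\widehat{\mathcal O}_{Z,x}=\mathbb C[[x_1,\ldots,x_e]]/I$ and put
\begin{equation*}
o_x(Z):=\sup\{m\mid I\subset (x_1,\ldots,x_e)^m\}.
\end{equation*}
Thus $o_x(Z)$ is the lowest order of an equation of $Z$ at $x$.
\end{say}

\subsection{Main theorem}
Our main result is the following uniform containment.

\begin{thm}[Brian\c{c}on--Skoda theorem for subvarieties, see Theorem
\ref{thm-relative}]\label{thm-main}
Let $(X,\Delta)$ be a log canonical pair and let $Z\subsetneq X$ be a
reduced closed subscheme with $\dim Z\leq d$. Let $\lambda$ be a real
number such that $\lct(Z_i)\leq\lambda$ for every irreducible component
$Z_i$ of $Z$. This holds, for instance, if $\mld(Z_i)\leq \lambda$ for
every $i$. We take an integer $r>d+\lambda$ and put
\begin{equation*}
C:=\left\lfloor \frac{r(r-d)}{r-d-\lambda}\right\rfloor .
\end{equation*}
Let $x$ be a point of $Z$ and let
$\mathfrak a\subsetneq\mathcal O_{Z,x}$ be an ideal. Then
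\begin{equation*}
\mathfrak a^{C}\subset (h_1,\ldots,h_{r-1})
\end{equation*}
holds in $\mathcal O_{Z,x}$ for general
$h_1,\ldots,h_{r-1}\in\mathfrak a$.
\end{thm}

\begin{rem}\label{rem-sharp}
The smallest choice of $r$ gives $d+\lfloor\lambda\rfloor$ elements $h_i$.
This number cannot be lowered (see Example \ref{ex-ci}). If $\lambda<1$
and $r=d+1$, then $C=\lfloor (d+1)/(1-\lambda)\rfloor$, and this exponent
is optimal for every $d\geq 1$ and every $0\leq\lambda<1$ (see Example
\ref{ex-hypersurface}). We make no claim of optimality for $r\geq d+2$.
When $\lambda=0$, the scheme $Z$ is a union of log canonical centers. This
is the case covered by the theory of Du Bois singularities.
\end{rem}

For log centers, Theorem \ref{thm-main} gives the following bounds.

\begin{cor}[Singularities of log centers]\label{cor-centers}
Let $Z$ be a union of log centers $Z_i$ of a log canonical pair, and put
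$\lambda:=\max_i\mld(Z_i)<1$. Let $x$ be a point at which $Z$ has
dimension $d$ and embedding dimension $e$.
\begin{itemize}
\item[(1)] With $C=\lfloor (d+1)/(1-\lambda)\rfloor$, we have
\begin{equation*}
\mult_x Z\leq \binom{e-d+C-1}{C-1}.
\end{equation*}
In particular, $\mult_xZ\leq\binom{e}{d}$ if $\lambda<1/(d+2)$.
\item[(2)] If $e\geq d+2$, then $o_x(Z)\leq 2d+3$.
\end{itemize}
\end{cor}

Hence the bound $\binom ed$, known for Du Bois singularities, remains
valid for $\lambda<1/(d+2)$. It fails for $\lambda=1/(d+2)$ by Example
\ref{ex-hypersurface}. The bound in (2) does not involve $\lambda$.

In Question \ref{ques}, the morphism $g$ need not extend to the ambient
variety of $D$. The next theorem treats this situation, in any
codimension.

\begin{thm}[Answer to Koll\'ar's question]\label{thm-kollar}
Let $g\colon D\to Z$ be a morphism of schemes with $\dim Z\leq d$, and let
$c$ be a positive integer. We assume that
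\begin{itemize}
\item[(i)] $\mathcal O_Z\to Rg_*\mathcal O_D$ has a left inverse in the
derived category, and
\item[(ii)] $D$ is reduced and is locally isomorphic to a proper closed
subscheme of a log canonical pair whose irreducible components have
codimension at most $c$.
\end{itemize}
Then, for every $x\in Z$ and general
$h_1,\ldots,h_{d+c}\in\mathfrak m_x$, we have
\begin{equation*}
\mathfrak m_x^{(c+1)(d+c+1)^2}\subset (h_1,\ldots,h_{d+c}).
\end{equation*}
If $g$ is affine, then the exponent can be replaced by $(c+1)(d+c+1)$.

In particular, let $d\geq 1$ and let $Z\subset\mathbb A^{d+2}$ be defined
by two general homogeneous polynomials of degree $m>2(d+2)^2$. Then $Z$
admits no morphism satisfying \eqref{eq-kollar} from a reduced divisor on
a log canonical pair.
\end{thm}

\begin{rem}\label{rem-reading}
The scheme $Z$ in the last assertion is a reduced complete intersection,
and it is normal if $d\geq 2$. So the obstruction comes from the condition
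that $D$ is a divisor on a mildly singular variety. We do not consider the
variant of Question \ref{ques} in which $D$ is only required to be
Cohen--Macaulay. The affine case of Theorem \ref{thm-kollar} applies, for
example, to quotients of reduced affine hypersurfaces by reductive groups.
\end{rem}

There is also a global consequence. Its constant is independent of the
dimension of $Y$.

\begin{cor}\label{cor-global}
Let $(Y,B)$ be a projective log canonical pair such that $-(K_Y+B)$ is a
semiample $\mathbb Q$-divisor, and let $L$ be an ample basepoint-free
Cartier divisor on $Y$. Let $Z\subsetneq Y$ be a closed subvariety of
dimension $d$ with $\lct(Z)\leq\lambda$. We take an integer $k>\lambda-1$
and put
\begin{equation*}
C:=\left\lfloor\frac{(d+k+2)(k+1)}{k+1-\lambda}\right\rfloor .
\end{equation*}
Then the common zero locus of
$H^0(Y,\mathcal I_Z\otimes\mathcal O_Y(CL))$ has dimension at most $d+k$.
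\end{cor}

Let us explain the idea of the proof. Koll\'ar extracts divisors of log
discrepancy less than one by the minimal model program. This is not
possible in general for larger log discrepancies, and we do not use the
minimal model program. Instead, we construct an auxiliary ideal on $X$
which vanishes to high order along $Z$ and has controlled order along
$\{h_1=\cdots=h_{r-1}=0\}$. It is the restriction to the diagonal of a
non-lc ideal sheaf on a high power $X^s$. The use of $X^s$ is in the
spirit of Viehweg's fiber product trick \cite{viehweg} and of the proof of
the subadditivity theorem in \cite{del}. We then lift functions by the
vanishing theorem of Ambro and Fujino.

The paper is organized as follows. Section \ref{sec2} contains some
elementary facts on log discrepancies. In Section \ref{sec3}, we recall
non-lc ideal sheaves and the vanishing theorem. In Section \ref{sec4}, we
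prove a lifting theorem. In Section \ref{sec5}, which is the heart of the
paper, we construct the auxiliary ideals. In Section \ref{sec6}, we prove
a relative form of Theorem \ref{thm-main}. Section \ref{sec7} gives
examples. In Section \ref{sec8}, we deduce the results stated above.

We work over $\mathbb C$. Schemes are separated and of finite type,
varieties are integral, and points are closed unless they are called
generic. Our terminology follows \cite{kollar-mori}.

\section{Preliminaries}\label{sec2}

Here we fix notation and recall how log discrepancies are computed from
differential forms.

\begin{say}[Log discrepancies]\label{say-disc}
Let $X$ be a normal variety and let $\Delta$ be an $\mathbb R$-divisor
such that $K_X+\Delta$ is $\mathbb R$-Cartier. For a resolution
$\mu\colon W\to X$, we write $K_W+\Delta_W=\mu^*(K_X+\Delta)$. The log
discrepancy $A(E)=A_{X,\Delta}(E)$ of a prime divisor $E\subset W$ is one
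minus the coefficient of $E$ in $\Delta_W$. The pair $(X,\Delta)$ is log
canonical if $\Delta$ is effective and $A(E)\geq 0$ for every $E$.

A \emph{log resolution} $(W,\Sigma)$ of $(X,\Delta)$ and finitely many
non-zero ideal sheaves consists of a projective resolution
$\mu\colon W\to X$ which makes these ideal sheaves invertible, and a
reduced simple normal crossing divisor $\Sigma$ which contains their zero
sets on $W$, the $\mu$-exceptional divisors, and $\Supp\Delta_W$. If
$(X,\Delta)$ is log canonical, then $\Delta_W\leq\Sigma$, and hence
\begin{equation}\label{eq-compare}
A_{X,\Delta}(E)\geq A_{W,\Sigma}(E)\geq 0
\end{equation}
for every prime divisor $E$ over $X$.
\end{say}

\begin{say}[Logarithmic forms]\label{say-forms}
Let $E$ be a prime divisor on a smooth birational model $W'$ of $X$. The
\emph{logarithmic order} along $E$ of a non-zero rational form $\omega$ of
top degree is its order along $E$ as a rational section of
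$\mathcal O_{W'}(K_{W'}+E)$. We will use the following standard facts.
\begin{itemize}
\item[(a)] If $\omega$ generates $\mathcal O_W(K_W+\Sigma)$ at some point
of the center of $E$ on $W$, then its logarithmic order along $E$ is
$A_{W,\Sigma}(E)$.
\item[(b)] For every non-zero rational function $y$, the form $d\log y$ is
a section of $\Omega^1_{W'}(\log E)$ at the generic point of $E$. So is the
pull-back of a local section of $\Omega^1_W(\log\Sigma)$ defined at some
point of the center of $E$.
\end{itemize}
\end{say}

The next lemma is well known. We include a short proof.

\begin{lem}\label{lem-codim}
Let $(X,\Delta)$ be a log canonical pair and let $Z\subsetneq X$ be a
closed subvariety. Then $\lct(Z)\leq\codim_XZ$.
\end{lem}

\begin{proof}
We put $c:=\codim_XZ$ and $d:=\dim Z$. Let $(R,\mathfrak m)$ be the local
ring of $X$ at the generic point of $Z$. We choose a reduction
$(f_1,\ldots,f_c)$ of $\mathfrak m$, and $y_1,\ldots,y_d\in R$ which give a
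transcendence basis of $\mathbb C(Z)$. The normalized blow-up of
$(f_1,\ldots,f_c)$ is finite over $\Spec R\times\mathbb P^{c-1}$. Let $E$
be a prime divisor on it lying over the closed point, and put
$e:=\ord_E\mathfrak m$. Then $E$ dominates
$\mathbb P^{c-1}_{\mathbb C(Z)}$. Thus $\ord_Ef_1=e$, and
$f_2/f_1,\ldots,f_c/f_1,y_1,\ldots,y_d$ give a transcendence basis of
$\mathbb C(E)$. Therefore, the form
\begin{align*}
\omega&:=df_1\wedge\cdots\wedge df_c\wedge dy_1\wedge\cdots\wedge dy_d\\
&=f_1^c\, d\log f_1\wedge d(f_2/f_1)\wedge\cdots\wedge d(f_c/f_1)
\wedge dy_1\wedge\cdots\wedge dy_d
\end{align*}
has logarithmic order $ce$ along $E$. The $\mathbb R$-Cartier divisor
$\ddiv_X(\omega)+\Delta$ is effective near the generic point of $Z$. Hence
$A(E)=ce-\ord_E(\ddiv_X(\omega)+\Delta)\leq ce$.
\end{proof}

The following lemma turns a containment into a bound for $o_x(Z)$.

\begin{lem}\label{lem-order}
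Let $x$ be a point of a scheme $Z$, of embedding dimension $e$. Assume
that $\mathfrak m_x^C\subset(h_1,\ldots,h_p)$ for some
$h_1,\ldots,h_p\in\mathfrak m_x$ with $p<e$. Then $o_x(Z)\leq C$.
\end{lem}

\begin{proof}
We lift the $h_i$ to $\mathbb C[[x_1,\ldots,x_e]]$ and denote by
$(R,\mathfrak n)$ the quotient by these lifts. Then $\dim R\geq e-p>0$. If
$o_x(Z)>C$, then $\mathfrak n^C\subset\mathfrak n^{C+1}$. By Nakayama's
lemma, $\mathfrak n^C=0$, which contradicts $\dim R>0$.
\end{proof}

\section{Non-lc ideal sheaves and the vanishing theorem}\label{sec3}

We use the maximal non-lc ideal sheaves of Fujino, Schwede, and Takagi
\cite{fst}, in the following form.

\begin{defn}\label{def-nonlc}
Let $(X,\Delta)$ be a log canonical pair, let $\mathfrak a$ and
$\mathfrak b$ be non-zero ideal sheaves, and let $\kappa,t\geq 0$ be real
numbers. We denote by
$\mathcal J'(\mathfrak a^\kappa\mathfrak b^t)\subset\mathcal O_X$ the ideal
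sheaf whose sections over an open set $U$ are the regular functions $f$
such that
\begin{equation}\label{eq-nonlc}
\ord_Ef+A(E)\geq\kappa\ord_E\mathfrak a+t\ord_E\mathfrak b
\end{equation}
for every prime divisor $E$ over $U$.
\end{defn}

\begin{say}[Description on a log resolution]\label{say-resolution}
Let $(W,\Sigma)$ be a log resolution of $(X,\Delta)$, $\mathfrak a$, and
$\mathfrak b$. We write $\mathfrak a\mathcal O_W=\mathcal O_W(-G)$ and
$\mathfrak b\mathcal O_W=\mathcal O_W(-G')$, and put
\begin{equation*}
\Gamma=\sum_E\gamma_EE:=\Delta_W+\kappa G+tG', \qquad
N:=\sum_{\gamma_E>0}(\lceil\gamma_E\rceil-1)E
+\sum_{\gamma_E<0}\lfloor\gamma_E\rfloor E.
\end{equation*}
Then $\Gamma-N$ is a boundary $\mathbb R$-divisor supported on $\Sigma$,
and the negative part of $N$ is $\mu$-exceptional. We have
\begin{equation}\label{eq-push}
\mathcal J'(\mathfrak a^\kappa\mathfrak b^t)=\mu_*\mathcal O_W(-N).
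\end{equation}
Indeed, the right-hand side consists of the regular functions $f$ with
$\ord_Ef\geq\gamma_E-1$ for every prime divisor $E$ on $W$, and this is
\eqref{eq-nonlc} for these divisors. For such an $f\ne 0$, we have
$\Gamma-\ddiv_W(f)\leq\Sigma$. Thus
$A_{W,\Gamma-\ddiv_W(f)}(E)\geq 0$ for every $E$ over $W$, which is
\eqref{eq-nonlc} in general. In particular,
$\mathcal J'(\mathfrak a^\kappa\mathfrak b^t)$ is coherent.
\end{say}

Apart from resolution of singularities, the only deep result that we need
is the next one. A \emph{stratum} of $(W,B)$ below is $W$ itself or a log
canonical center of $(W,B)$.

\begin{thm}[{\cite[Theorem 6.3]{fujino-fundamental}, see also
\cite{ambro}}]\label{thm-vanishing}
Let $W$ be a smooth variety and let $B$ be a boundary $\mathbb R$-divisor
on $W$ with simple normal crossing support. Let $\psi\colon W\to P$ be a
projective morphism and let $L$ be a Cartier divisor on $W$. Assume that
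$L-(K_W+B)\sim_{\mathbb R}\psi^*H$ for an $\mathbb R$-Cartier divisor $H$
on $P$. Then the following hold for every $q\geq 0$.
\begin{itemize}
\item[(i)] The support of a non-zero local section of
$R^q\psi_*\mathcal O_W(L)$ contains the generic point of the image of some
stratum of $(W,B)$.
\item[(ii)] If $\rho\colon P\to X$ is projective and $H$ is $\rho$-ample,
then $R^i\rho_*R^q\psi_*\mathcal O_W(L)=0$ for every $i>0$.
\end{itemize}
\end{thm}

\section{Lifting theorem}\label{sec4}

The theorem of this section will be applied twice, first on a power of $X$
and then on $X$. Its proof is a log canonical variant of the usual proof
of Skoda's theorem (see \cite[Section 9.6]{lazarsfeld}).

\begin{say}[Transversal sequences]\label{say-transversal}
Let $(X,\Delta)$ be an affine log canonical pair. Let
$V\subset H^0(X,\mathcal O_X)$ be a non-zero finite-dimensional vector
space and put $\mathfrak a:=V\mathcal O_X$. Let $(W,\Sigma)$ be a log
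resolution with $\mathfrak a\mathcal O_W=\mathcal O_W(-G)$. Then $V$
defines a morphism $\varphi\colon W\to\mathbb P(V)$ with
$\varphi^*\mathcal O(1)\simeq\mathcal O_W(-G)$. For non-zero
$h_1,\ldots,h_p\in V$, we put
\begin{equation*}
H_i:=\ddiv_W(h_i)-G, \qquad T:=H_1\cap\cdots\cap H_p,
\end{equation*}
where $T=W$ if $p=0$. We call $h_1,\ldots,h_p$ \emph{transversal} on
$(W,\Sigma)$ if every $H_i$ is smooth and $\Sigma+H_1+\cdots+H_p$ is a
reduced simple normal crossing divisor. By Bertini's theorem, a general
sequence is transversal. In this case, $T$ is smooth and none of its
components lies in $\Sigma$. We allow $H_i$ and $T$ to be disconnected or
empty.
\end{say}

\begin{thm}[Lifting theorem]\label{thm-lifting}
In \ref{say-transversal}, assume that $(W,\Sigma)$ is also a log
resolution of a non-zero ideal sheaf $\mathfrak b$ and that
$h_1,\ldots,h_p$ is transversal. Let $\kappa>p$ and $t\geq 0$, and put
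$\mathcal J':=\mathcal J'(\mathfrak a^\kappa\mathfrak b^t)$. Let $x\in X$
and $f\in\mathcal O_{X,x}$.
\begin{itemize}
\item[(1)] Assume that \eqref{eq-nonlc} holds for every prime divisor
$E\subset W$ which meets $T\cap\mu^{-1}(x)$. Then there is
$g\in\mathcal J'_x$ such that $f-g$ vanishes on $\mu(T)$ near $x$.
\item[(2)] If $f\in\mathcal J'_x$ vanishes on $\mu(T)$ near $x$, then
$f\in(h_1,\ldots,h_p)\mathcal O_{X,x}$.
\end{itemize}
\end{thm}

\begin{proof}
We may replace $X$ by any affine open neighborhood of $x$. We use the
notation of \ref{say-resolution}, and put
\begin{equation*}
L:=-N, \qquad P:=X\times\mathbb P(V), \qquad
\psi:=(\mu,\varphi)\colon W\to P.
\end{equation*}
For $0\leq k\leq p$, we put $T_k:=H_1\cap\cdots\cap H_k$ and
$\mathcal F_k:=\psi_*\mathcal O_{T_k}(L)$.

\setcounter{step}{0}
\begin{step}\label{lift-step1}
In this step, we show that the restriction map
\begin{equation}\label{eq-surj}
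H^0(W,\mathcal O_W(L+jG))\to H^0(T_k,\mathcal O_{T_k}(L+jG))
\end{equation}
is surjective for $0\leq j\leq p-k$.

The line bundle $\mathcal O_W(-G')$ is globally generated because $X$ is
affine. We take an integer $m>t$ and a general member $M$ of a
finite-dimensional free subsystem of $|-mG'|$. Then
$B:=\Gamma-N+\frac tmM$ is a boundary $\mathbb R$-divisor with
$\lfloor B\rfloor\leq\Sigma$, the divisor $\Sigma+M+\sum_iH_i$ has simple
normal crossings, and
\begin{equation}\label{eq-linear}
L+jG-(K_W+B)\sim_{\mathbb R}-(\kappa-j)G-\mu^*(K_X+\Delta).
\end{equation}
For $j\leq p$, the right-hand side is $\mathbb R$-linearly equivalent to
the pull-back of an $\mathbb R$-Cartier divisor on $P$ which is ample over
$X$. By Theorem \ref{thm-vanishing} (ii),
\begin{equation}\label{eq-van}
H^i(P,\mathcal F_0(-j))=0 \quad\text{for } i>0 \text{ and } 0\leq j\leq p.
\end{equation}

Since $\mathcal O_W(H_i)\simeq\psi^*\mathcal O(1)$, adjunction and
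\eqref{eq-linear} allow us to apply Theorem \ref{thm-vanishing} (i) to
each connected component of $(T_{k-1},B|_{T_{k-1}})$. By transversality,
no stratum of this pair lies in $H_k$. Hence multiplication by
$h_k\in H^0(P,\mathcal O(1))$ is injective on
$R^1\psi_*\mathcal O_{T_{k-1}}(L)$. Therefore, the sequence
\begin{equation*}
0\to\mathcal F_{k-1}(-1)\overset{h_k}{\longrightarrow}
\mathcal F_{k-1}\to\mathcal F_k\to 0
\end{equation*}
is exact. Starting from \eqref{eq-van}, induction on $k$ gives
$H^i(P,\mathcal F_k(-j))=0$ for $i>0$ and $0\leq j\leq p-k$. In
particular, $H^1(P,\mathcal F_{k-1}(-j-1))=0$ for $0\leq j\leq p-k$. So
$H^0(P,\mathcal F_{k-1}(-j))\to H^0(P,\mathcal F_k(-j))$ is surjective in
this range, and the surjectivity of \eqref{eq-surj} follows.
\end{step}

\begin{step}
We prove (1). No component of $T$ lies in $\Supp N$, so we can regard
sections of $\mathcal O_T(L)$ as rational functions on $T$. By assumption,
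$f$ is a section of $\mathcal O_W(L)$ near $T\cap\mu^{-1}(x)$. Since $\mu$
is proper, we may assume that $f|_T\in H^0(T,\mathcal O_T(L))$ after
shrinking $X$. By Step \ref{lift-step1} with $j=0$ and $k=p$, it is the
restriction of some $g\in H^0(W,\mathcal O_W(L))$. By \eqref{eq-push}, $g$
is a section of $\mathcal J'$.
\end{step}

\begin{step}
We prove (2). After shrinking $X$, the function $f$ is a global section of
$\mathcal O_W(L)$ whose restriction to $T_p$ is zero. Suppose that a
global section $f'$ of $\mathcal O_W(L)$ restricts to zero on $T_k$ for
some $1\leq k\leq p$. Then $f'|_{T_{k-1}}$ is the product of $h_k$ and a
section of $\mathcal O_{T_{k-1}}(L+G)$. This section extends to $W$ by
Step \ref{lift-step1}, since $1\leq p-(k-1)$. By descending induction on
$k$, we obtain
\begin{equation*}
f=h_1s_1+\cdots+h_ps_p \quad\text{with}\quad
s_k\in H^0(W,\mathcal O_W(G-N)).
\end{equation*}
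It remains to see that $s_k$ is regular on $X$, and we may assume
$p\geq 1$. Let $E$ be a component of $G$ which is not $\mu$-exceptional.
Then $\gamma_E\geq\kappa\ord_E\mathfrak a>\ord_E\mathfrak a$, so
$\lceil\gamma_E\rceil-1\geq\ord_E\mathfrak a$. Hence the positive part of
$G-N$ is $\mu$-exceptional. As $X$ is normal, $s_k$ is regular on $X$.
\end{step}
This completes the proof.
\end{proof}

\section{Ideals coming from the diagonal}\label{sec5}

We now construct the auxiliary ideals. We keep the notation $(X,\Delta)$,
$V$, and $\mathfrak a$ of \ref{say-transversal}. Let
\begin{equation*}
\pi\colon X\to V^*
\end{equation*}
be the morphism to the dual vector space defined by $V$. The zero set of
$\mathfrak a$ is $\pi^{-1}(0)$, and we assume that it is not empty.

\begin{defn}\label{def-diagonal}
Let $r\geq 1$ and $s\geq 2$ be integers. For a function $h$ on $X$, we
write $h^{(j)}$ for its pull-back to $X^s$ by the $j$-th projection. We
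write $\Delta^s$ for the sum of the $s$ pull-backs of $\Delta$, and use
the same notation on resolutions. For a log resolution $(W,\Sigma)$, we
have $(\Delta_W)^s\leq\Sigma^s$. Thus $(X^s,\Delta^s)$ is log canonical.
We consider the non-zero ideal sheaves
\begin{equation*}
\mathfrak a_1:=\bigl(h^{(1)}\bigm| h\in V\bigr), \qquad
\mathfrak d:=\bigl(h^{(j)}-h^{(1)}\bigm| h\in V,\ 2\leq j\leq s\bigr)
\end{equation*}
on $X^s$. Let $\delta\colon X\to X^s$ be the diagonal embedding. We define
\begin{equation*}
\mathfrak b_{r,s}:=\delta^{-1}
\mathcal J'\bigl(\mathfrak a_1^{\,r}\,\mathfrak d^{\,r(s-1)}\bigr)
\cdot\mathcal O_X,
\end{equation*}
where $\mathcal J'$ is taken with respect to $(X^s,\Delta^s)$. This ideal
sheaf may be zero, in which case its orders are $+\infty$.
\end{defn}

We first bound the order of $\mathfrak b_{r,s}$ from below.

\begin{lem}\label{lem-lower}
Let $E$ be a prime divisor over $X$ with center $Z$. We put
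$d:=\dim\overline{\pi(Z)}$ and $e:=\ord_E\mathcal I_Z$. Then
\begin{equation*}
\ord_E\mathfrak b_{r,s}\geq(s-1)(r-d)e-sA(E).
\end{equation*}
\end{lem}

\begin{proof}
We take a log resolution $(W,\Sigma)$ such that $E$ is a component of
$\Sigma$, and a general point $P$ of $E$. Then no other component of
$\Sigma$ passes through $P$, the variety $Y:=\overline{\pi(Z)}$ is smooth
at $Q:=\pi(\mu(P))$, and $E\to Y$ is smooth at $P$. We choose regular
parameters $y_1,\ldots,y_m$ of $V^*$ at $Q$ such that $Y$ is defined by
$y_{d+1}=\cdots=y_m=0$ near $Q$, and we use the same letters for their
pull-backs. Let $z$ be a local equation of $E$. Then $z,y_1,\ldots,y_d$
are part of a regular system of parameters of $W$ at $P$. For $k>d$, the
function $y_k$ vanishes on $Z$, so it is divisible by $z^e$.

The functions
\begin{equation*}
z^{(j)}\quad(1\leq j\leq s), \qquad
y_k^{(j)}-y_k^{(1)}\quad(1\leq k\leq d,\ 2\leq j\leq s)
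\end{equation*}
are part of a regular system of parameters of $W^s$ at $(P,\ldots,P)$. We
give weight $1$ to the first group and weight $e$ to the second. The
resulting monomial valuation is $\ord_F$ for a prime divisor $F$ over
$X^s$, and
\begin{equation*}
A_{X^s,\Delta^s}(F)=sA(E)+(s-1)de.
\end{equation*}
Near $(Q,\ldots,Q)$, the ideal of the diagonal in $(V^*)^s$ is generated
by the $y_k^{(j)}-y_k^{(1)}$ with $1\leq k\leq m$. Since $\mathfrak d$ is
the inverse image of this ideal, we get $\ord_F\mathfrak d\geq e$. Hence
every global section $g$ of
$\mathcal J'(\mathfrak a_1^r\mathfrak d^{r(s-1)})$ satisfies
\begin{equation*}
\ord_Fg\geq r(s-1)e-sA(E)-(s-1)de.
\end{equation*}
For an integer $n\geq 0$, the ideal $\{\ord_F\geq n\}$ of the local ring at
$(P,\ldots,P)$ is generated by the monomials of weight at least $n$ in the
above parameters. On the diagonal of $W^s$, such a monomial is either zero
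or $z^l$ with $l\geq n$. Thus $\ord_E\delta^*g\geq\ord_Fg$, and the lemma
follows.
\end{proof}

Next, we bound $\mathfrak b_{r,s}$ from above along a general complete
intersection.

\begin{thm}\label{thm-upper}
Let $(W,\Sigma)$ be any log resolution of $(X,\Delta)$ and $\mathfrak a$.
Let $h_1,\ldots,h_{r-1}\in V$ be general and let
$T=H_1\cap\cdots\cap H_{r-1}$ be as in \ref{say-transversal}. Then
\begin{equation*}
\mathfrak a^{rs}\mathcal O_T\subset\mathfrak b_{r,s}\mathcal O_T
\end{equation*}
holds at every point of $T$ lying over $\pi^{-1}(0)$.
\end{thm}

\begin{proof}
We take a log resolution $(\widetilde W,\widetilde\Sigma)$ of
$(X^s,\Delta^s)$, $\mathfrak a_1$, and $\mathfrak d$ which factors through
$W^s$. Let $q_j\colon\widetilde W\to W$ be the $j$-th projection. We
choose $h_1,\ldots,h_{r-1}$ transversal on $(W,\Sigma)$ such that
$h_1^{(1)},\ldots,h_{r-1}^{(1)}$ is transversal on
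$(\widetilde W,\widetilde\Sigma)$. The intersection attached to the second
sequence is $\widetilde T:=q_1^{-1}(T)$. We fix $x\in\pi^{-1}(0)$.

\begin{claim}
Let $F\subset\widetilde W$ be a prime divisor which contains a point
$P\in\widetilde T$ lying over $\delta(x)$. Then
\begin{equation*}
A_{X^s,\Delta^s}(F)\geq r(s-1)(\ord_F\mathfrak d-\ord_F\mathfrak a_1).
\end{equation*}
\end{claim}

\begin{proof}[Proof of Claim]
We put $\varepsilon:=\ord_F\mathfrak d-\ord_F\mathfrak a_1$. Since
$(X^s,\Delta^s)$ is log canonical, we may assume that $\varepsilon>0$. We
put $P_j:=q_j(P)$. Then $\mu(P_j)=x$ for every $j$, and $P_1\in T$. We
choose $h_0\in V$ which generates $\mathcal O_W(-G)$ at $P_1$. Then
$\ord_F\mathfrak a_1=\ord_Fh_0^{(1)}$.

\setcounter{step}{0}
\begin{step}
In this step, we find $r(s-1)$ functions of order at least $\varepsilon$
along $F$.

For $h\in V$ and $2\leq j\leq s$, the function
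$(h^{(j)}-h^{(1)})/h_0^{(1)}$ has order at least $\varepsilon$ along $F$.
In particular, this is true for
\begin{equation*}
y_{0j}:=\frac{h_0^{(j)}}{h_0^{(1)}}-1.
\end{equation*}
It is therefore also true for
\begin{equation}\label{eq-ratio}
\frac{h^{(j)}}{h_0^{(j)}}-\frac{h^{(1)}}{h_0^{(1)}}
=\frac{1}{1+y_{0j}}\left(\frac{h^{(j)}-h^{(1)}}{h_0^{(1)}}
-\frac{h^{(1)}}{h_0^{(1)}}\,y_{0j}\right).
\end{equation}
We put $u_i:=h_i/h_0$ and $y_{ij}:=u_i^{(j)}-u_i^{(1)}$ for
$1\leq i\leq r-1$. Then
\begin{equation}\label{eq-epsilon}
\ord_Fy_{ij}\geq\varepsilon \qquad(0\leq i\leq r-1,\ 2\leq j\leq s).
\end{equation}
Moreover, since \eqref{eq-ratio} vanishes along $F$ for every $h\in V$,
the morphisms $\varphi\circ q_j$ and $\varphi\circ q_1$ agree at the
generic point of $F$. So they agree on $F$, and
$\varphi(P_j)=\varphi(P_1)$. Hence, for every $j$, we have $P_j\in T$ and
$h_0$ generates $\mathcal O_W(-G)$ at $P_j$.
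\end{step}

\begin{step}
In this step, we estimate the log discrepancy of $F$.

At $P_j$, the function $u_i$ is a local equation of $H_i$. Let
$z_1,\ldots,z_l$ be local equations of the components of $\Sigma$ through
$P_j$. By transversality, $z_1,\ldots,z_l,u_1,\ldots,u_{r-1}$ are part of a
regular system of parameters. The function $h_0$ is a unit times a
monomial in $z_1,\ldots,z_l$. This monomial is not constant, because
$h_0(x)=0$. Hence
\begin{equation*}
d\log h_0,\ du_1,\ \ldots,\ du_{r-1}
\end{equation*}
are part of a basis of $\Omega^1_W(\log\Sigma)$ at $P_j$, for every $j$.
It follows that the $r(s-1)$ forms
\begin{equation*}
d\log h_0^{(j)}-d\log h_0^{(1)}=\frac{dy_{0j}}{1+y_{0j}}, \qquad
du_i^{(j)}-du_i^{(1)}=dy_{ij}
\end{equation*}
are part of a basis of $\Omega^1_{W^s}(\log\Sigma^s)$ at
$(P_1,\ldots,P_s)$. In particular, no $y_{ij}$ is identically zero. By
\eqref{eq-epsilon}, each of these forms is the product of $d\log y_{ij}$
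and a function of order at least $\varepsilon$ along $F$. We complete them
to a basis and let $\omega$ be the wedge product of this basis. By
\ref{say-forms} (b), the logarithmic order of $\omega$ along $F$ is at
least $r(s-1)\varepsilon$. By \ref{say-forms} (a) and \eqref{eq-compare},
we obtain
\begin{equation*}
A_{X^s,\Delta^s}(F)\geq A_{W^s,\Sigma^s}(F)\geq r(s-1)\varepsilon .
\end{equation*}
\end{step}
The claim is proved.
\end{proof}

Let $f$ be a global section of $\mathfrak a^{rs}$. For every $F$ as in the
claim, we have
\begin{align*}
\ord_Ff^{(1)}+A_{X^s,\Delta^s}(F)
&\geq rs\ord_F\mathfrak a_1+r(s-1)(\ord_F\mathfrak d-\ord_F\mathfrak a_1)\\
&=r\ord_F\mathfrak a_1+r(s-1)\ord_F\mathfrak d.
\end{align*}
We apply Theorem \ref{thm-lifting} (1) on $X^s$ with $p=r-1$, $\kappa=r$,
$\mathfrak b=\mathfrak d$, and $t=r(s-1)$. It gives
$g\in\mathcal J'(\mathfrak a_1^r\mathfrak d^{r(s-1)})_{\delta(x)}$ such
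that $f^{(1)}-g$ vanishes near $\delta(x)$ on the image of $\widetilde T$.
This image is $\mu(T)\times X^{s-1}$, and it contains $\delta(\mu(T))$.
Thus $f-\delta^*g$ vanishes on $\mu(T)$ near $x$. Since $T$ is reduced,
$f|_T=(\delta^*g)|_T$ near $T\cap\mu^{-1}(x)$. As
$\delta^*g\in(\mathfrak b_{r,s})_x$, the theorem follows.
\end{proof}

\section{Relative Brian\c{c}on--Skoda theorem}\label{sec6}

In the following theorem, the dimension of $Z$ is replaced by the
dimension of its image. This is essential for Theorem \ref{thm-kollar}.

\begin{thm}\label{thm-relative}
Let $(X,\Delta)$ be an affine log canonical pair and let
$V\subset H^0(X,\mathcal O_X)$ be a finite-dimensional vector space. Let
$\mathfrak a:=V\mathcal O_X$ and let $\pi\colon X\to V^*$ be the morphism
defined by $V$. Let $Z\subsetneq X$ be a non-empty reduced closed
subscheme whose irreducible components $Z_i$ satisfy
\begin{equation*}
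\dim\overline{\pi(Z_i)}\leq d \quad\text{and}\quad \lct(Z_i)\leq\lambda.
\end{equation*}
We take an integer $r>d+\lambda$ and put
$C:=\lfloor r(r-d)/(r-d-\lambda)\rfloor$. Then, for general
$h_1,\ldots,h_{r-1}\in V$, the inclusion
\begin{equation*}
\mathfrak a^C\subset(h_1,\ldots,h_{r-1})+\mathcal I_Z
\end{equation*}
holds at every point of $\pi^{-1}(0)$.
\end{thm}

\begin{proof}
We may assume that $V\neq 0$ and $\pi^{-1}(0)\neq\emptyset$.

\setcounter{step}{0}
\begin{step}
In this step, we choose the constants.

We take $\lambda'>\lambda$ so close to $\lambda$ that $r>d+\lambda'$ and
$C+1>r(r-d)/(r-d-\lambda')$. We put
\begin{equation*}
\tau:=\frac{\lambda'}{r-d-\lambda'}>0, \qquad \kappa:=C-r\tau.
\end{equation*}
The second inequality reads $C+1>r(1+\tau)$. Hence
\begin{equation}\label{eq-kappa}
r-1<\kappa<C.
\end{equation}
For each $i$, we choose a prime divisor $E_i$ over $X$ with center $Z_i$
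such that $A(E_i)<\lambda'e_i$, where $e_i:=\ord_{E_i}\mathcal I_{Z_i}$.
For an integer $s\geq 2$, we put
\begin{equation*}
k_i:=(s-1)(r-d)e_i-sA(E_i), \qquad t:=\frac{\tau}{s}.
\end{equation*}
As $s\to\infty$, the number $tk_i$ tends to
\begin{equation*}
\tau\bigl((r-d)e_i-A(E_i)\bigr)>\tau(r-d-\lambda')e_i=\lambda'e_i>A(E_i).
\end{equation*}
We fix $s$ such that $tk_i>A(E_i)$ for every $i$.
\end{step}

\begin{step}
In this step, we construct a non-lc ideal sheaf contained in
$\mathcal I_Z$.

Let $\mathfrak b$ be the ideal of the regular functions $f$ on $X$ with
$\ord_{E_i}f\geq k_i$ for every $i$. It is not zero, and it contains
$\mathfrak b_{r,s}$ by Lemma \ref{lem-lower}. Every global section $g$ of
$\mathcal J'(\mathfrak a^\kappa\mathfrak b^t)$ satisfies
$\ord_{E_i}g\geq tk_i-A(E_i)>0$, so it vanishes on $Z_i$. Since $Z$ is
reduced, we obtain
\begin{equation}\label{eq-inZ}
\mathcal J'(\mathfrak a^\kappa\mathfrak b^t)\subset\mathcal I_Z.
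\end{equation}
\end{step}

\begin{step}
In this step, we apply the lifting theorem.

We take a log resolution $(W,\Sigma)$ of $(X,\Delta)$, $\mathfrak a$, and
$\mathfrak b$. Let $h_1,\ldots,h_{r-1}\in V$ be general, so that the
sequence is transversal and Theorem \ref{thm-upper} applies. We fix
$x\in\pi^{-1}(0)$. Let $E\subset W$ be a prime divisor which meets
$T\cap\mu^{-1}(x)$. We check that
\begin{equation}\label{eq-slope}
\ord_E\mathfrak b\leq rs\ord_E\mathfrak a.
\end{equation}
If $E\not\subset\Sigma$, then both sides are zero. Otherwise, we take a
point $P\in E\cap T\cap\mu^{-1}(x)$. By transversality, $E\cap T$ is a
smooth divisor on $T$ near $P$, and the orders of
$\mathfrak a\mathcal O_T$ and $\mathfrak b\mathcal O_T$ along it are
$\ord_E\mathfrak a$ and $\ord_E\mathfrak b$. By Theorem \ref{thm-upper},
$\mathfrak a^{rs}\mathcal O_T\subset\mathfrak b\mathcal O_T$ at $P$. This
gives \eqref{eq-slope}.

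Let $f\in\mathfrak a^C_x$. For every $E$ as above, \eqref{eq-slope}
implies
\begin{equation*}
\kappa\ord_E\mathfrak a+t\ord_E\mathfrak b
\leq(\kappa+r\tau)\ord_E\mathfrak a
=C\ord_E\mathfrak a\leq\ord_Ef+A(E).
\end{equation*}
By \eqref{eq-kappa} and Theorem \ref{thm-lifting} (1), there is
$g\in\mathcal J'(\mathfrak a^\kappa\mathfrak b^t)_x$ such that $f-g$
vanishes on $\mu(T)$ near $x$. Clearly
$g\in\mathcal J'(\mathfrak a^\kappa\mathfrak b^0)_x$. The same holds for
$f$, since $C>\kappa$ and $(X,\Delta)$ is log canonical. By Theorem
\ref{thm-lifting} (2) with $t=0$, we get
$f-g\in(h_1,\ldots,h_{r-1})\mathcal O_{X,x}$. Finally,
$g\in(\mathcal I_Z)_x$ by \eqref{eq-inZ}.
\end{step}
The choice of $h_1,\ldots,h_{r-1}$ did not depend on $x$, so the proof is
complete.
\end{proof}

\section{Examples}\label{sec7}

The first example shows that the exponent for log centers is optimal.

\begin{ex}\label{ex-hypersurface}
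Let $d\geq 1$ and $m\geq d+1$. Let $Z\subset\mathbb A^{d+1}$ be the cone
over a smooth hypersurface of degree $m$ in $\mathbb P^d$. The blow-up of
the origin is a log resolution of $(\mathbb A^{d+1},\frac{d+1}{m}Z)$, and
its exceptional divisor has log discrepancy zero. So this pair is log
canonical, and every component $Z_i$ of $Z$ has
\begin{equation*}
\mld(Z_i)=1-\frac{d+1}{m}.
\end{equation*}
For $0\leq\lambda<1$, we take $m=\lfloor(d+1)/(1-\lambda)\rfloor$. Then
$\mld(Z_i)\leq\lambda$ and $\mult_0Z=o_0(Z)=m$. By Lemma \ref{lem-order},
$\mathfrak m_0^{m-1}$ is not contained in any proper ideal generated by
$d$ elements. Hence the exponent in Theorem \ref{thm-main} is optimal for
$r=d+1$, and equality holds in Corollary \ref{cor-centers} (1). For
$\lambda=1/(d+2)$, we have $\mult_0Z=d+2>\binom{d+1}{d}$.
\end{ex}

The second example shows that the assumption $r>d+\lambda$ is necessary.

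\begin{ex}\label{ex-ci}
Let $c,d\geq 1$ and $m\geq 2$. Let $Z_{c,m}\subset\mathbb A^{d+c}$ be
defined by $c$ general homogeneous polynomials of degree $m$. It is a
reduced complete intersection of dimension $d$ which is smooth outside the
origin. Its embedding dimension at the origin is $d+c$, and
$o_0(Z_{c,m})=m$. In the pair $(\mathbb A^{d+c},0)$, its components have
minimal log discrepancy $c$. Since $m$ is arbitrary, Lemma \ref{lem-order}
shows that no exponent works in Theorem \ref{thm-main} when
$\lambda\geq c$ and $r\leq d+c$.

Conversely, suppose that $Z_{c,m}$ is a proper closed subscheme of some
log canonical pair, and let $\lambda$ be the largest of the numbers
$\lct(Z_i)$ for its components. If $\lambda<c$, then Theorem
\ref{thm-main} with $r=d+c$ and Lemma \ref{lem-order} give
$m\leq c(d+c)/(c-\lambda)$. Thus we always have
\begin{equation*}
\lambda\geq c-\frac{c(d+c)}{m}.
\end{equation*}
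So, for large $m$, no log canonical pair can make the minimal log
discrepancies of all the components much smaller than they are in
$\mathbb A^{d+c}$.
\end{ex}

The last example explains why Theorem \ref{thm-main} is stated for
ordinary powers, and not for their integral closures in
$\mathcal O_{Z,x}$.

\begin{ex}\label{ex-closure}
Let $Z=\{y^2=x^{2n+1}\}\subset\mathbb A^2$. The pair
$(\mathbb A^2,\frac12Z)$ is log canonical, and $\mld(Z)=1/2$. In
$\mathcal O_{Z,0}$, the element $y$ is integral over $(x)^n$ but does not
belong to $(x)$. Here $n$ can be arbitrarily large.
\end{ex}

\section{Proofs of the main results}\label{sec8}

It remains to derive the statements of Section \ref{sec1} from Theorem
\ref{thm-relative}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $V\subset\mathfrak a$ be a finite-dimensional vector space which
generates $\mathfrak a$. After replacing $X$ by an affine open
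neighborhood of $x$, we can lift a basis of $V$ to regular functions on
$X$. They vanish at $x$, so $x\in\pi^{-1}(0)$. We also have
$\dim\overline{\pi(Z_i)}\leq\dim Z_i\leq d$. We apply Theorem
\ref{thm-relative} and restrict the resulting inclusion to $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-centers}]
After shrinking $Z$ around $x$, we may assume that $\dim Z=d$. Let $V$ be
spanned by a minimal system of generators of $\mathfrak m_x$.

For (1), we apply Theorem \ref{thm-main} with $r=d+1$. For general
$h_1,\ldots,h_d\in V$, the ideal $J:=(h_1,\ldots,h_d)$ contains
$\mathfrak m_x^C$. So $J$ is a parameter ideal, and $\mathcal O_{Z,x}/J$
has embedding dimension $e-d$. The multiplicity of $\mathfrak m_x$ is at
most that of $J$, which is at most the length of $\mathcal O_{Z,x}/J$.
This length is at most the number of monomials of degree less than $C$ in
$e-d$ variables, namely $\binom{e-d+C-1}{C-1}$. If $\lambda<1/(d+2)$, then
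$C=d+1$.

For (2), we apply Theorem \ref{thm-main} with $r=d+2$. Since $\lambda<1$,
the exponent is $\lfloor2(d+2)/(2-\lambda)\rfloor\leq 2d+3$. As $d+1<e$,
Lemma \ref{lem-order} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kollar}]
We put $r:=d+c+1$ and $C:=(c+1)r$. Let $V\subset\mathfrak m_x$ be a
finite-dimensional vector space which generates $\mathfrak m_x$. After
shrinking $Z$, we may assume that $Z=\Spec R$ and that $V\subset R$
generates the maximal ideal $\mathfrak m$ of $x$. Let
$h_1,\ldots,h_{r-1}\in V$ be general and put
$J:=(h_1,\ldots,h_{r-1})\subset R$. Since $r-1>\dim Z$, the zero set of
$J$ is $\{x\}$.

\setcounter{step}{0}
\begin{step}\label{kollar-step1}
In this step, we show that
$\mathfrak m^C\mathcal O_D\subset J\mathcal O_D$.

Outside $g^{-1}(x)$, we have $J\mathcal O_D=\mathcal O_D$. By (ii), we can
cover $D$ by finitely many affine open sets $D_\alpha$, each of which is a
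closed subscheme of an affine log canonical pair
$(X_\alpha,\Delta_\alpha)$ as in (ii). We lift
$g^*\colon V\to H^0(D_\alpha,\mathcal O_{D_\alpha})$ to a linear map
$V\to H^0(X_\alpha,\mathcal O_{X_\alpha})$, and denote its image by
$V_\alpha$. The restriction of $X_\alpha\to V_\alpha^*\subset V^*$ to
$D_\alpha$ factors through $Z$, so its image has dimension at most $d$. By
Lemma \ref{lem-codim}, we can apply Theorem \ref{thm-relative} to
$D_\alpha\subset X_\alpha$ with $\lambda=c$. The exponent is
$r(r-d)/(r-d-c)=C$. A general sequence in $V$ maps to a general sequence
in each of the finitely many spaces $V_\alpha$. Hence the inclusion also
holds at every point of $g^{-1}(x)$.
\end{step}

\begin{step}
In this step, we descend the inclusion to $Z$.

Let $K$ be the Koszul complex of $h_1,\ldots,h_{r-1}$ over $R$, placed in
degrees $-(r-1),\ldots,0$. By (i) and the projection formula, $R/J=H^0(K)$
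is a direct summand of
\begin{equation*}
H^0\bigl(K\otimes_RR\Gamma(D,\mathcal O_D)\bigr)=\mathbb H^0(D,g^*K).
\end{equation*}
The cohomology sheaves $\mathcal H^{-i}(g^*K)$ are annihilated by
$J\mathcal O_D$. By Step \ref{kollar-step1}, they are annihilated by
$\mathfrak m^C$. By the hypercohomology spectral sequence,
$\mathbb H^0(D,g^*K)$ has a filtration whose graded pieces are
subquotients of the $r$ modules
\begin{equation*}
H^i\bigl(D,\mathcal H^{-i}(g^*K)\bigr), \qquad 0\leq i\leq r-1.
\end{equation*}
So $\mathfrak m^{rC}$ annihilates $R/J$, that is,
$\mathfrak m^{rC}\subset J$. If $g$ is affine, then only $i=0$
contributes, and $\mathfrak m^C\subset J$.
\end{step}

\begin{step}
In this step, we prove the last assertion.

The scheme in question is $Z_{2,m}$ of Example \ref{ex-ci}. Its embedding
dimension at the origin is $d+2$, and $o_0(Z_{2,m})=m$. If it admitted a
morphism satisfying \eqref{eq-kollar} from a reduced divisor on a log
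canonical pair, then the case $c=1$ and Lemma \ref{lem-order} would give
$m\leq 2(d+2)^2$.
\end{step}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-global}]
We add $\frac1nB'$ to $B$, where $n$ is large and divisible and $B'$ is a
general member of $|-n(K_Y+B)|$. The pair remains log canonical and
$\lct(Z)$ does not increase. So we may assume that
$K_Y+B\sim_{\mathbb Q}0$. Then the cone
\begin{equation*}
X:=\Spec\bigoplus_{m\geq0}H^0(Y,\mathcal O_Y(mL)),
\end{equation*}
together with the cone $\Delta$ over $B$, is a log canonical pair (see
\cite[Lemma 3.1]{kollar-singularities}). The cone $Z'$ over $Z$ has
dimension $d+1$. Since $X$ is smooth over $Y$ outside the vertex, we have
$\lct(Z')\leq\lambda$.

We apply Theorem \ref{thm-relative} to $Z'$ with
$V=H^0(Y,\mathcal O_Y(L))$ and $r=d+k+2$, and with $d+1$ in place of $d$.
It gives $\mathfrak a^C\subset(h_1,\ldots,h_{r-1})+\mathcal I_{Z'}$ at the
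vertex. All these ideals are homogeneous, so the inclusion holds on $X$.
Let $y\in Y$ be a common zero of $h_1,\ldots,h_{r-1}$, and choose
$h_0\in V$ with $h_0(y)\ne0$. Modulo $(h_1,\ldots,h_{r-1})$, the section
$h_0^C$ is congruent to an element of
$H^0(Y,\mathcal I_Z\otimes\mathcal O_Y(CL))$, and this element does not
vanish at $y$. Hence the common zero locus of
$H^0(Y,\mathcal I_Z\otimes\mathcal O_Y(CL))$ is disjoint from an
intersection of $r-1$ ample divisors. Its dimension is therefore at most
$r-2=d+k$.
\end{proof}

\end{document}
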